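\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\G}{\mathcal G}\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}\newcommand{\g}{\mathfrak g}\newcommand{\aaa}{\mathfrak a}
\newcommand{\rr}{\mathfrak r}\newcommand{\ttt}{\mathfrak t}\newcommand{\cc}{\mathfrak c}
\newcommand{\n}{\mathfrak n}\newcommand{\F}{\mathfrak F}\newcommand{\D}{\mathfrak D}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{\textbf{Polynomial identities as a complete criterion\\ for expansions of Lie algebras}}
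\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solvability and nilpotency survive $S$-expansions, and so give necessary conditions for
two Lie algebras to be related by this method. We give a condition that is necessary and
sufficient. Let $\G$ be a real or complex almost algebraic Lie algebra, for example the Lie
algebra of any linear algebraic group. A finite-dimensional Lie algebra $\HH$ can be
obtained from $\G$ by expansions with finite abelian semigroups, resonant subalgebras and
reductions if and only if it satisfies every polynomial identity of $\G$. Two expansions
then suffice. If the radical of $\HH$ is nilpotent, $\G$ may be arbitrary. In these cases
the existence of the relation is decidable, and every contraction is a composition of two
expansions. A four-dimensional contraction shows that one expansion is not always enough.
\end{abstract}

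\section{Introduction}

A gauge theory is largely fixed by its symmetry algebra, so a procedure that turns one Lie
algebra into another also carries theories along. Contractions \cite{IW} do this at fixed
dimension. Expansions \cite{HS,AIPV} can raise the dimension, and in the $S$-expansion of
Izaurieta, Rodr\'iguez and Salgado \cite{IRS} they are governed by a finite abelian
semigroup $S$.

Andrianopoli, Merino, Nadal and Trigiante \cite{AMNT} asked when two given algebras are
related in this way. They showed that commutativity, nilpotency and solvability are
preserved, and described the effect on the Killing form and on the Levi decomposition. For a
semisimple starting algebra these results exclude almost nothing, and one is left with a
search through semigroups. Later work determined the signature of the expanded Killing form
\cite{Art}, gave an analytic method to look for a connecting semigroup \cite{Ipi}, and
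automated the search for semigroups of small order \cite{Java,Alg}. As far as we know, no
necessary and sufficient condition covering semigroups of all orders has been published.
Whether every contraction is an expansion was left open in \cite{Nes,AMNT}.

Commutativity, nilpotency and solvability are all expressed by polynomial identities. Our
main result, Theorem~\ref{main}, is that identities are the \emph{only} obstruction, provided
the starting algebra is almost algebraic or the target has nilpotent radical.

Birkhoff's theorem \cite{Bir} says that an algebra satisfying the identities of $\G$ is a
quotient of a subalgebra of a power of $\G$. That power is infinite in general, and the
problem is to replace it by a finite semigroup. The hard part is the Levi factor of the
target. We borrow Razmyslov's method of absorbing traces into polynomials \cite{Raz}, and the
idea of an induction that adjoins traces comes from Kemer's theory (see \cite{AKK}, and
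\cite{Ilt} for Lie algebras). The finite basis theorems of that theory are not used.

Section~\ref{pre} fixes definitions and lists the results that we quote.
Section~\ref{crit} proves the criterion and Section~\ref{cons} draws consequences.
Section~\ref{ex} contains an example. A summary and comments follow. The longest proof
is given in Appendices A, B and C.

\section{Preliminaries}\label{pre}

The ground field $K$ is $\R$ or $\C$. Lie algebras other than free ones are
finite-dimensional. A \emph{subquotient} is a quotient of a subalgebra.

\subsection{The $S$-expansion procedure}

For a finite abelian semigroup $S$, the expanded algebra $S\otimes\G$ is $K[S]\otimes\G$ with
$[\lambda\otimes X,\mu\otimes Y]=\lambda\mu\otimes[X,Y]$. Suppose that $\G=\bigoplus_pV_p$
with $[V_p,V_q]\subset\bigoplus_{r\in i(p,q)}V_r$. Suppose also that $S=\bigcup_pS_p$, where
each $S_p$ is a disjoint union $\check S_p\cup\hat S_p$ and
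\[
S_pS_q\subset\bigcap_{r\in i(p,q)}S_r,\qquad \check S_p\hat S_q\subset\bigcap_{r\in i(p,q)}\hat S_r .
\]
Put $\check\G=\bigoplus\check S_p\otimes V_p$ and $\hat\G=\bigoplus\hat S_p\otimes V_p$. Then
$\check\G\oplus\hat\G$ is the resonant subalgebra, and $[\check\G,\hat\G]\subset\hat\G$. The
reduced algebra is $\check\G$ with the bracket projected along $\hat\G$ \cite{IRS}.

We say that the reduced algebra is obtained from $\G$ in one \emph{step}. Special cases are
$S\otimes\G$, its resonant subalgebras, their $0_S$-reductions, and the generalized
In\"on\"u--Wigner contractions.

\begin{lemma}\label{steps}
(i) An algebra obtained from $\G$ in one step is a subquotient of $S\otimes\G$.

(ii) Every subquotient of $\G$ is obtained from $\G$ in one step.

(iii) If $A=\C[x_1,\dots,x_r]/(x_1,\dots,x_r)^{c+1}$, then $\G\otimes_KA^{\oplus s}$ is a
quotient of some $S\otimes\G$.
\end{lemma}

\begin{proof}
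(i) The subalgebra $E$ generated by $\check\G$ normalizes $\hat\G$. The reduced algebra is
$E/(E\cap\hat\G)$.

(ii) For the subquotient $E/I$ write $\G=V_0\oplus V_1\oplus V_2$ with $V_0=I$ and
$V_0\oplus V_1=E$. Take $S=S_0=S_1=\{1,0\}$, $S_2=\{0\}$, $\check S_1=\{1\}$ and
$\check S_0=\check S_2=\emptyset$.

(iii) Let $S'$ consist of a zero and the monomials of degree at most $c$. Let $\zeta$ be a
primitive $(2s+1)$-th root of unity. Sending a generator to $(\zeta,\dots,\zeta^s)$ maps
$K[\mathbb Z_{2s+1}]$ onto $\C^s$. Take $S=\mathbb Z_{2s+1}\times S'$.
\end{proof}

\subsection{Identities and almost algebraic Lie algebras}

An \emph{identity} of $\G$ is a Lie polynomial that vanishes for all values of its variables
in $\G$. Every identity is equivalent to a set of multilinear ones. Identities therefore pass
to $S\otimes\G$, to $\G_\C$ and to subquotients.

If $\rr$ acts on $\G$ by derivations, an \emph{$\rr$-polynomial} is a Lie polynomial in
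symbols $a\cdot y_i$ with $a\in U(\rr)$. An \emph{$\rr$-identity} is one that vanishes on
$\G$. These too can be linearized.

We call $\G$ \emph{almost algebraic} if for every $X\in\G_\C$ the semisimple part of $\ad X$
is an inner derivation (compare \cite{AB}). This holds for Lie algebras of linear algebraic
groups and for all algebras with nilpotent radical. It covers the semisimple, perfect and
nilpotent algebras, and the Poincar\'e, Galilei and Maxwell algebras.

\subsection{Results used in the proofs}

Besides textbook Lie theory and the Artin--Rees and Nakayama lemmas, we use the following
facts over $\C$.

\begin{description}
\item[(F1)] Let $\s$ be semisimple. If $B=Q\oplus B_+$, with $Q$ a subalgebra and $B_+$ a
nilpotent ideal, then every homomorphism $\s\to B$ is conjugate under $\exp\ad B_+$ to one
with image in $Q$ (Malcev). The homomorphisms from $\s$ to a given Lie algebra form finitely
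many conjugacy classes \cite{NR}. The algebra $\s$ is generated by two elements \cite{Kur} and
has finitely many conjugacy classes of maximal subalgebras \cite{Dyn}.
\item[(F2)] For each $e\ge1$ there is an associative polynomial $c_e$ that is central and
nonzero on $e\times e$ matrices, with the following property. For every product $\tau$ of traces
of further variables, some associative polynomial equals $\tau c_e$ on $e\times e$ matrices
and vanishes on smaller matrices \cite{Raz}.
\item[(F3)] The Gelfand--Kirillov dimension of a finitely generated prime PI algebra is the
transcendence degree of its centre. Every proper quotient has smaller dimension \cite{KL}.
\item[(F4)] For an ideal $I$ of a polynomial ring there is an $N$ such that every polynomial
vanishing to order $N$ at each zero of $I$ lies in $I$ \cite{EH}.
\item[(F5)] If homogeneous invariants of a reductive group have the null cone as their common
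zero set, the ring of invariants is finite over the algebra they generate (Hilbert; see
\cite{DK}).
\end{description}

\section{The criterion}\label{crit}

\begin{theorem}\label{main}
Let $\G$ and $\HH$ be Lie algebras over $K$. Assume that $\G$ is almost algebraic or that the
radical of $\HH$ is nilpotent. Then the following are equivalent.

(a) Every identity of $\G$ holds in $\HH$.

(b) $\HH$ is a subquotient of $S\otimes\G$ for some finite abelian semigroup $S$.

(c) $\HH$ is obtained from $\G$ in two steps.

(d) $\HH$ is obtained from $\G$ in finitely many steps.
\end{theorem}

Lemma~\ref{steps} gives (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a) for all $\G$ and
$\HH$. It remains to prove (a)$\Rightarrow$(b). In Sections 3.1 and 3.2 the algebras are
complex, $\G\ne0$, and (a) is assumed.

\subsection{The Levi factor}

Let $\s$ be a Levi subalgebra of $\HH$. Each homomorphism $\rho:\s\to\G$ makes $\s$ act on
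$\G$. The next theorem needs no hypothesis other than (a).

\begin{theorem}\label{levi}
An $\s$-polynomial that vanishes on $\G$ for every homomorphism $\rho:\s\to\G$ also vanishes on $\HH$.
\end{theorem}

\begin{proof}
See Appendices A, B and C.
\end{proof}

\subsection{The radical}

Let $\cc$ be a Cartan subalgebra of the centralizer of $\s$ in the radical of $\HH$. Then
$\HH$ is the sum of $\s$, $\cc$ and its nilradical. Write $\HH=\bigoplus\HH_\lambda$ for the
generalized weight spaces of $\cc$, and put $\ttt=\cc/\bigcap\ker\lambda$. The abelian algebra
$\ttt$ acts on $\HH$ by derivations, through $\lambda$ on $\HH_\lambda$. Define
\[
\widehat\HH=\ttt\ltimes\HH,\qquad \rr=\s\oplus\ttt\subset\widehat\HH .
\]
The action of $\rr$ on $\widehat\HH$ is faithful and semisimple. If $h\in\cc$ has image
$\bar h\in\ttt$, then $h-\bar h$ is $\ad$-nilpotent. Hence $\widehat\HH=\rr+\mathcal N$, where
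$\mathcal N$ is the nilradical of $\widehat\HH$. If the radical of $\HH$ is nilpotent, then
$\ttt=0$.

\begin{lemma}\label{torus}
Under the hypothesis of Theorem~\ref{main} there are an integer $s$ and a homomorphism
$\varrho:\rr\to\G^{\oplus s}$ such that $\rr$ acts semisimply on $\G^{\oplus s}$ and every
$\rr$-identity of $\G^{\oplus s}$ holds in $\widehat\HH$.
\end{lemma}

\begin{proof}
Choose one $\rho$ in each conjugacy class. Let $C_\rho$ be the centralizer of $\rho(\s)$, let
$\cc_\rho$ be a Cartan subalgebra of $C_\rho$, and let $\G=\bigoplus\G_\alpha$ be the
decomposition into generalized weight spaces of $\cc_\rho$. Call a set of pairs
$(\alpha,\lambda)$ \emph{consistent} if some linear map $\theta:\ttt\to\cc_\rho$ satisfies
$\alpha\theta=\lambda$ for all its pairs. Fix one $\theta$ for each consistent set, with
$\theta=0$ for the empty set.

We can arrange that $\theta(t)$ acts on $\G_\alpha$ as the scalar $\alpha\theta(t)$. This is
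trivial if $\ttt=0$. Otherwise $\G$ is almost algebraic, so for $X\in\cc_\rho$ the semisimple
part of $\ad X$ is some $\ad X'$. The element $X'$ commutes with $\rho(\s)$ and $\cc_\rho$, so
it is central in $\cc_\rho$. Replace the values of $\theta$ on a basis by such elements. Each
$(\rho,\theta)$ is now a homomorphism $\rr\to\G$, and we let $\varrho$ be their direct sum.

Let $\Theta(y_1,\dots,y_d)$ be a multilinear $\rr$-identity of $\G^{\oplus s}$. On
$\HH_{\lambda_1}\times\dots\times\HH_{\lambda_d}$ the algebra $\ttt$ acts by scalars, so
$\Theta$ becomes an $\s$-polynomial $\Theta_\lambda$. Take any $\rho$ and weights
$\alpha_1,\dots,\alpha_d$. If the set $\{(\alpha_i,\lambda_i)\}$ is consistent, then
$\Theta_\lambda$ vanishes on $\G_{\alpha_1}\times\dots\times\G_{\alpha_d}$. If it is not, choose
numbers $b_i$ with $\sum b_i\alpha_i=0$ and $\sum b_i\lambda_i\neq0$. Put
\[
P(x)=\prod\Big(\sum_ib_i\,(\ad x)^{(i)}\Big)^{d\dim\G},
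\]
where $(\ad x)^{(i)}$ acts on $y_i$ and the product runs over all inconsistent choices.

For $x\in\cc_\rho$, the operator $P(x)$ kills the inconsistent products of weight spaces and
preserves the others. So $\Theta_\lambda\circ P(x)$ vanishes on $\G$. The conjugates of
$\cc_\rho$ are dense in $C_\rho$, so the same holds for all $x\in C_\rho$. Let $e\in U(\s)$
act as the projection onto invariants in $\HH$ and in $\G$, for every $\rho$. By
Theorem~\ref{levi}, $\Theta_\lambda\circ P(e\cdot x)$ vanishes on $\HH$. For generic $x\in\cc$
the operator $P(x)$ is invertible on $\HH_{\lambda_1}\otimes\dots\otimes\HH_{\lambda_d}$. Hence
$\Theta$ vanishes on $\HH$.

Now substitute elements of $\ttt$ for some, but not all, of the variables. The result is an
$\rr$-polynomial in the others. It is an identity of $\G^{\oplus s}$, because $\varrho(t)$ is an
invariant element that acts as $t$. So it holds in $\HH$. If all variables lie in $\ttt$, the
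value is zero for $d\ge2$. It is also zero for $d=1$, because the summand with $\rho=0$ and
$\theta=0$ is a trivial module.
\end{proof}

\subsection{Construction of the semigroup}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
First let $K=\C$. Let $c$ be the nilpotency class of $\mathcal N$, let $\phi_1,\dots,\phi_r$ be
a basis of $\Hom_\rr(\mathcal N,\G^{\oplus s})$, and take $A$ as in Lemma~\ref{steps}(iii). Let
$\mathcal N'$ be the subalgebra of $\G^{\oplus s}\otimes A$ generated by the elements
\[
\iota(v)=\sum_i\phi_i(v)\otimes x_i,\qquad v\in\mathcal N .
\]
We claim that $\iota(v)\mapsto v$ extends to a homomorphism $\mathcal N'\to\mathcal N$. The
algebra $\mathcal N'$ is graded, and products of more than $c$ elements vanish in $\mathcal N$. So
it suffices to consider a homogeneous relation of degree at most $c$ among the $\iota(v)$. Such a
relation holds among the $\phi(v)$ for every $\phi\in\Hom_\rr(\mathcal N,\G^{\oplus s})$.

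Write $\mathcal N=\bigoplus U(\rr)v_i$ with irreducible summands. By the density theorem some
$e_i\in U(\rr)$ acts on $U(\rr)v_i$ as a projection onto $\C v_i$, and as zero on the
non-isomorphic irreducible submodules of $\G^{\oplus s}$. The tuples $(\phi(v_i))_i$ are exactly
the tuples $(e_iy_i)_i$ with $y_i\in\G^{\oplus s}$. The relation is therefore an $\rr$-identity
of $\G^{\oplus s}$. By Lemma~\ref{torus} it holds in $\widehat\HH$, and $y_i=v_i$ proves the claim.

The kernel of $\varrho$ acts trivially on $\G^{\oplus s}$, hence on $\widehat\HH$, so it is
zero. The subalgebra $\varrho(\rr)\otimes1+\mathcal N'\cong\rr\ltimes\mathcal N'$ thus maps onto
$\rr+\mathcal N=\widehat\HH\supset\HH$. Lemma~\ref{steps}(iii) gives (b).

For $K=\R$, apply this to $\G_\C$ and $\HH_\C$. Then $\HH\subset\HH_\C$ is a real subquotient of
$\G\otimes_\R A^{\oplus s}$, and Lemma~\ref{steps}(iii) applies again.
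\end{proof}

\section{Consequences}\label{cons}

\begin{corollary}\label{dec}
Under the hypothesis of Theorem~\ref{main}, and for structure constants that are algebraic
numbers, it is decidable whether $\HH$ can be obtained from $\G$ by expansions. It is thus
also decidable whether $\HH$ satisfies all identities of $\G$.
\end{corollary}

\begin{proof}
Run two searches in parallel. The first goes through the degrees and looks, by linear algebra,
for a multilinear identity of $\G$ that fails in $\HH$. The second goes through the finite
abelian semigroups and tests (b). For a fixed $S$, (b) is a first-order sentence over $K$, which
is decidable by Tarski's theorem. By Theorem~\ref{main} exactly one search stops.
\end{proof}

\begin{corollary}\label{contr}
Every contraction of an almost algebraic Lie algebra is obtained from it in two steps.
\end{corollary}

\begin{proof}
Each identity is a closed condition on the structure constants, so it holds in the limit.
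\end{proof}

\begin{corollary}\label{ss}
Let $\G$ be arbitrary. A semisimple algebra $\HH$ can be obtained from $\G$ by expansions if and
only if each simple ideal of $\HH_\C$ embeds in $\G_\C$.
\end{corollary}

\begin{proof}
Suppose that (a) holds and that every $\rho:\HH_\C\to\G_\C$ kills a simple ideal. For $a$ in
that ideal, Theorem~\ref{levi} gives $[a,\HH_\C]=0$, which is absurd. Conversely, the embeddings
place $\HH_\C$ inside a power of $\G_\C$, so (a) holds.
\end{proof}

It was conjectured in \cite{AMNT} that expansions do not relate different simple algebras.
Corollary~\ref{ss} gives the precise form of this statement for general resonant
decompositions: the simple subalgebras of $\G_\C$ do occur, and no other complex type does.

\section{An example: one step is not enough}\label{ex}

Say that a linear operator is \emph{tame} if all its Jordan blocks with nonzero eigenvalue have
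size one.

\begin{proposition}\label{tame}
Suppose that $\ad X$ is tame for all $X\in\G$. Then every algebra obtained from $\G$ in one step
has a basis of elements with tame adjoint action.
\end{proposition}

\begin{proof}
The algebra has a basis of elements $\lambda\otimes X$. Since $S$ is finite,
$\lambda^{a+b}=\lambda^a$ for some $a,b\ge1$, so multiplication by $\lambda$ on $K[S]$ is tame.
A tensor product of tame operators is tame. So is the operator that it induces on
$(\check\G\oplus\hat\G)/\hat\G$.
\end{proof}

Let $A_{2.1}$ be given by $[h,e]=e$, and $A_{3.2}$ by $[x,e_1]=e_1$ and $[x,e_2]=e_1+e_2$. For
$\epsilon\ne0$ we have $A_{2.1}\oplus A_{2.1}\cong A_{2.1}\otimes K[u]/(u^2-\epsilon u)$. In
the basis $x=h\otimes(1+u)$, $y=\epsilon h\otimes u$, $e_1=e\otimes u$, $e_2=e\otimes1$, the
nonzero brackets are
\[
[x,e_1]=(1+\epsilon)e_1,\quad[x,e_2]=e_1+e_2,\quad[y,e_1]=\epsilon^2e_1,\quad[y,e_2]=\epsilon e_1 .
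\]
The limit $\epsilon\to0$ is $A_{3.2}\oplus K$. Popovych and Popovych showed that this
contraction is not a generalized In\"on\"u--Wigner contraction \cite{PP}.

Every $\ad X$ in $A_{2.1}\oplus A_{2.1}$ is tame. Every basis of $A_{3.2}\oplus K$ contains an
element with a nonzero $x$-component, and its adjoint action is not tame. By
Proposition~\ref{tame}, \emph{this contraction is not obtained in one step, whatever the
semigroup}. This answers the question of \cite{Nes,AMNT} in the negative. Since
$A_{2.1}\oplus A_{2.1}$ is algebraic, Corollary~\ref{contr} realizes it in two steps. The number
two in Theorem~\ref{main} is therefore optimal.

The same happens for $\mathfrak{sl}(2,\R)$, where each $\ad X$ is semisimple or nilpotent. One
step never gives $A_{3.2}$. Two steps do, since
$A_{3.2}\subset\mathfrak{sl}(2,\R)\otimes\R[u]/(u^2)$.

\section{Summary}

The algebras $\HH$ that can be reached from $\G$ are as follows.

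\begin{center}
\begin{tabular}{|l|l|l|}\hline
\textbf{Original $\G$}&\textbf{Target $\HH$}&\textbf{Necessary and sufficient condition}\\\hline
almost algebraic&arbitrary&$\HH$ satisfies the identities of $\G$\\\hline
arbitrary&nilpotent radical&$\HH$ satisfies the identities of $\G$\\\hline
arbitrary&semisimple&the simple ideals of $\HH_\C$ embed in $\G_\C$\\\hline
\end{tabular}
\end{center}

\noindent In each case two steps suffice and the question is decidable.

\section{Comments and possible developments}

One case is not settled here: $\G$ is not almost algebraic and the radical of $\HH$ is not
nilpotent. Condition (a) is then still necessary. It also implies that $\HH$ is obtained in two
steps from any almost algebraic algebra containing $\G$. We have not proved that $\G$ itself
suffices.

The second step uses the general reduction of \cite{IRS}. We make no claim about chains that use
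only $0_S$-reductions. It would be useful to bound the degree of the identities that have to be
tested, and to extend the criterion to superalgebras.

\section*{A. Reduction of Theorem~\ref{levi} to elementary pairs}

In the appendices $K=\C$. We prove a stronger statement that is suited to induction.

\medskip\noindent\textbf{Polynomials.}
Fix $n\geq2$ and a surjection $\xi:\F\to\s$ with kernel $J$, where $\F$ is the free Lie algebra
on $z_1,\dots,z_n$. For $d\ge1$, let $\mathbb F_d$ be the space of Lie polynomials in
$z_1,z_2,\dots$ and $y_1,\dots,y_d$ that are linear in each $y_i$. For $M\subset\mathbb F_d$,
let $M^n$ consist of the elements that involve no $z_l$ with $l>n$. Write $f\equiv f'$ if
$f-f'$ lies in the ideal generated by $J$. By the Jacobi identity, each $f\in\mathbb F^n_d$ is a
sum of terms
\begin{equation}\label{nf}
m(a_1y_1,\dots,a_dy_d),\qquad a_i\in U(\F),\quad m\text{ a multilinear Lie monomial}.
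\end{equation}

A \emph{$T$-space} is a subspace $M\subset\mathbb F_d$ that is stable under three operations:
replacing the $z_l$ by Lie polynomials in the $z$'s, replacing $y_i$ by $[z_l,y_i]$, and
$f\mapsto[z_l,f]$. It contains the multihomogeneous components of its elements and their
derivatives $\partial^kf(z;u_1,\dots,u_k)$ in directions $u_i\in\F^n$.

\medskip\noindent\textbf{Data.}
A \emph{datum} $\D=(\g,B,U)$ consists of Lie algebras $B\subset\g$ and a quotient $U$ of the
$B^{\oplus(d+1)}$-module $\Hom(\g^{\otimes d},\g)$. One copy of $B$ acts on the value and one on
each argument. Taking $z_l\in B$, each $f\in\mathbb F_d$ defines a $U$-valued polynomial map
$f_U$, which is equivariant under $B$. The $f$ with $f_U=0$ form a $T$-space.

Let $\n$ be the ideal of $B$ that kills all composition factors of the $B$-module $\g$. The
\emph{size} of $\D$ is $\dim B/\n$. Call $f\in\mathbb F_d^n$ \emph{null} on $\D$ if $f_U$
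vanishes at the point $z_l=\rho\xi(z_l)$ for every homomorphism $\rho:\s\to B$. This depends only
on the class of $f$ under $\equiv$. Call the pair $(M,\D)$ \emph{good} if for every null
$f\in M^n$ there is $f'\in M^n$ with $f'\equiv f$ and $f'_U=0$.

\begin{theorem}\label{good}
Every pair consisting of a $T$-space and a datum is good.
\end{theorem}

This implies Theorem~\ref{levi}. Take $M=\mathbb F_d$, $\g=B=\G$ and
$U=\Hom(\G^{\otimes d},\G)$. A multilinear $\s$-polynomial as in Theorem~\ref{levi} lifts to a
null $f$. Then $f'$ is an ordinary identity of $\G$, hence of $\HH$. At $z_l=\xi(z_l)\in\HH$ the
polynomials $f'$ and $f$ have the same values.

We prove Theorem~\ref{good} by induction on the size $\kappa$, for all $d$ at once. Three remarks
will be used repeatedly.

\medskip\noindent(R1) \emph{Data can be treated one after another.} Once $f$ has been replaced by
a congruent element that vanishes on one datum, we continue inside the $T$-space of elements of
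$M$ that vanish on it.

\medskip\noindent(R2) \emph{Thickening preserves nullity.} Let $A$ be a finite-dimensional local
commutative algebra and $B'\subset B\otimes A$ a subalgebra. The values of $f$ on
$\g\otimes A$ are $A$-multilinear, so they define a map into $U\otimes A$. The module $U\otimes A$,
or any quotient of it, embeds in the module of a datum for $B'\subset\g\otimes A$, and we treat it as
such. If $f$ is null on $\D$, it is null on this datum, because by (F1) every homomorphism
$\s\to B\otimes A$ is conjugate to one into $B$.

\medskip\noindent(R3) \emph{If $f$ is null, there is a substitution $\sigma$ with
$f\circ\sigma\equiv f$ such that $(f\circ\sigma)_U$ vanishes to any prescribed order at finitely many
prescribed points of $B^n$.} Indeed, the jets at these points give homomorphisms
$\F\to B\otimes A_i$ with $A_i$ local. The image of $\F$ in $\s\oplus\bigoplus_iB\otimes A_i$
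maps onto $\s$, and Levi's theorem gives a section $\eta$. Let $\sigma(z_l)\in\F$ be a preimage
of $\eta\xi(z_l)$ and apply (R2).

\medskip\noindent\textbf{Elementary pairs.}
Call $(M,\D)$ \emph{elementary} if the following hold.
\begin{itemize}
\item $B=Q\oplus B_+$, where $B_+\subset\n$ is an ideal and the subalgebra $Q$ is a direct sum of
a semisimple and a nilpotent Lie algebra.
\item $B$ has a quotient $B_*=Q\ltimes\bigoplus_jV_j$, where $\bigoplus V_j$ is the image of $B_+$ and is abelian,
and each $V_j$ is an irreducible $Q$-module.
\item There are an irreducible submodule $U_1\subset U$ and integers $k_j\ge1$ such that, for all
$f\in M$, the map $f_U$ factors through $B_*$, takes values in $U_1$, and is homogeneous of degree
$k_j$ in the $V_j$-components.
\end{itemize}
We then write $\Phi_f$ for the induced map $B_*^n\to U_1$.

\begin{lemma}\label{elem}
If all elementary pairs of size at most $\kappa$ are good, then so are all pairs of size $\kappa$.
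\end{lemma}

\begin{proof}
Let $Q$ be the sum of a Levi subalgebra of $B$ and a Cartan subalgebra of its centralizer in the
radical. Then $B=Q+\n$. By (\ref{nf}), $f_U$ has degree at most $c=d\dim\g$ in the directions of
$\n$. So it is determined by its derivatives of order at most $c$ at points of $Q^n$.

Take a composition series $B=W_1\supset\dots\supset W_{\ell+1}=0$ of $Q$-modules. Choose real
numbers $2>\omega_1>\dots>\omega_\ell\ge1$ that are linearly independent over $\mathbb Q$, and let
$\Gamma$ be the additive monoid they generate. For $\gamma\in\Gamma$, let $A_\gamma$ be the algebra
spanned by the $\epsilon^\beta$, $\beta\in\Gamma$, with $\epsilon^\beta=0$ for $\beta>\gamma$. Then
\[
B_\gamma=Q\oplus\bigoplus_i\epsilon^{\omega_i}W_i\oplus\bigoplus_{\beta\ge2}\epsilon^\beta B
\]
is a subalgebra of $B\otimes A_\gamma$. It gives a datum $\D_\gamma$ of size at most $\kappa$,
with module $U\otimes A_\gamma$. If $f$ vanishes on $\D_\gamma$ for the finitely many $\gamma<2c$,
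then $f_U=0$. We treat these data in increasing order, using (R1) and (R2).

Suppose that $f$ vanishes on $\D_\beta$ for all $\beta<\gamma$. Its value on $\D_\gamma$ is then
$\epsilon^\gamma$ times a sum of mixed derivatives of $f_U$ at a point of $Q^n$, each of total
weight $\gamma$. Consider such a derivative in which one direction lies in
$\epsilon^{\omega_i}W_{i+1}$ or has weight at least $2$. That direction also occurs with the smaller
weight $\omega_{i+1}$ or $\omega_1$, so the derivative vanishes. Hence the value factors through
$Q\ltimes\bigoplus W_i/W_{i+1}$. Its degree in $W_i/W_{i+1}$ is the coefficient of $\omega_i$ in
$\gamma$. Discard the summands of degree zero.

Finally take a composition series $(U^i)$ of $U$ under $Q^{\oplus(d+1)}$. The spaces
$\epsilon^\gamma U^i$ are submodules of $U\otimes A_\gamma$. Treating the quotients by them one after
another, we meet only elementary pairs.
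\end{proof}

Now fix an elementary pair, with some $\Phi_f\neq0$. Write $U_1=Y_0\otimes\dots\otimes Y_d$ with
irreducible $Y_i$. The ideal $B_+$ acts trivially on them. Let $Q_0$ be the ideal of $Q$ that kills
all the $V_j$ and $Y_i$. Then $\bar Q=Q/Q_0=\aaa\oplus\mathfrak z$ is a reductive quotient of
$B/\n$, with $\aaa$ semisimple and $\mathfrak z$ central. Let $G$ be the simply connected group of
$\aaa$. Write points of $B_*^n$ as $q+w$, with $q\in Q^n$.

By homogeneity, $\Phi_f(q+w)$ is a multiple of the derivative of $f_U$ of order $\sum k_j$ at $q$ in
the direction of a lift of $w$. Write this derivative in the form (\ref{nf}), so that $q$ acts only
on the directions and on the $y_i$. As a $Q$-module, $\g$ is a direct sum of blocks, in each of
which all composition factors are isomorphic. We may take the directions, the $y_i$ and the value in
the blocks that correspond to the $V_j$ and $Y_i$. This gives the first two of the following
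properties.

\begin{description}
\item[(E1)] $\Phi_f$ does not depend on the simple ideals of $Q$ that lie in $Q_0$. Its degree along
the rest of $Q_0$ is bounded independently of $f$, since $Q_0$ acts nilpotently on those blocks.
\item[(E2)] If a simple ideal of $\aaa$ kills all the $Y_i$, then the sum of the $k_j$ over the $V_j$
that it does not kill is at least $2$. Indeed, an invariant multilinear map with trivial target and
exactly one argument in a module without invariants is zero.
\item[(E3)] $\Phi_f$ is $G$-equivariant, and it is unchanged by $w_l\mapsto w_l+q_l\cdot v$ for
$v\in\bigoplus V_j$. The second statement is equivariance under $\exp\ad B_+$.
\end{description}

Call $V_j$ \emph{mixed} if $\mathfrak z$ acts nontrivially on it or if at least two simple ideals of
$\aaa$ do. Call a simple ideal of $\aaa$ \emph{loose} if it kills all the $Y_i$ and all the mixed
$V_j$.

\section*{B. Elementary pairs without loose ideals}

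\begin{proposition}\label{faithful}
Assume Theorem~\ref{good} for sizes less than $\kappa$. Then every elementary pair of size $\kappa$
without loose ideals is good.
\end{proposition}

\begin{proof}
By (E1) we may remove from $B_*$ the simple ideals of $Q$ that lie in $Q_0$. Let $\W$ be the sum of
the mixed $V_j$. List them as $V^{(1)},\dots,V^{(k)}$, with $V_j$ repeated $k_j$ times. As there is
no loose ideal, $\bar Q$ acts faithfully on $\W\oplus\bigoplus Y_i$. For $q\in\bar Q^n$ we write
$V(q)$ for a module $V$ on which $z_l$ acts as $q_l$.

Let $Z\subset\bar Q^n$ be the set of $q$ such that either the $\aaa$-components of $q$ do not generate
$\aaa$, or the central character of some mixed $V_j$ is nonzero but kills all $q_l$. If $q\notin Z$,
then $q$ generates a reductive subalgebra containing $\aaa$. All $V_j(q)$ and $Y_i(q)$ are then
irreducible, and the mixed $V_j(q)$ are nontrivial. Let $Z_\xi$ be the set of points
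$(\rho\xi(z_l))_l$ with $\rho:\s\to\bar Q$. It is a finite union of $G$-orbits.

Put $P=\C[\bar Q^n]$. The polynomial maps $B_*^n\to U_1$ of degree $k_j$ in $V_j$, and of degree
bounded as in (E1), form a free $P$-module $E$ of finite rank. Define
\[
\mathsf M=\{\Phi_f:f\in M^n\}\subset E^G,\qquad\mathsf M_0=\{\Phi_f:f\in M^n,\ f\equiv0\}.
\]
Let $O\subset P^G$ be generated by the functions $\tr_{Y_i}a(q)$ and $\sum_i\tr_{V^{(i)}}a(q)$, with
$a\in U(\F)$. If those of positive degree vanish at $q$, then $q$ generates a subalgebra that acts
nilpotently on a faithful semisimple $\bar Q$-module, so $q$ is in the null cone. By (F5), $O$ is Noetherian and $E^G$
is a finite $O$-module.

We shall show that the ideal
\[
I=\{o\in O:\ o\cdot O\mathsf M\subset\mathsf M_0\}
\]
has no zero outside $Z\cup Z_\xi$.

\medskip\noindent\emph{Step 1: operators.}
The algebra $\mathcal S=U(\F)^{\otimes(k+d+1)}$ acts on the left on tensors
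$t=u_1\otimes\dots\otimes u_k\otimes b$, where $u_i\in\F^n$ and $b\in U(\F)^{\otimes(d+1)}$. Define
\[
T_tf=b\cdot\partial^kf(z;u_1,\dots,u_k),
\]
where $b$ acts on the value and on the $y_i$, and extend linearly in $t$. These operators preserve
$M^n$. Let $\mathcal J$ be the ideal of $\mathcal S$ generated by the copies of $J$. If
$s\in\mathcal J$, then $T_{st}f\equiv0$.

Let $\mathfrak b$ be the ideal of those $s\in\mathcal S$ that map $B_*^{\otimes k}\otimes U_1$ into
$\W^{\otimes k}\otimes U_1$ for every value of $z$ in $B_*^n$. For $s\in\mathfrak b$, the operator
$T_{st}$ differentiates only along $\W$. It therefore defines a $P$-linear endomorphism of $E$. This
endomorphism commutes with $G$ and preserves the submodule $E'$ of maps that are invariant under
$w_l\mapsto w_l+q_l\cdot v$ for $v\in\W$. By (E3), $\mathsf M\subset E'$. Because of the degrees $k_j$,
the only components of $st$ that contribute are those in
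\[
V^\pi=V^{(\pi1)}\otimes\dots\otimes V^{(\pi k)}\otimes U_1,\qquad\pi\text{ a permutation}.
\]

\noindent\emph{Step 2: if $q\notin Z$, then $\mathfrak b$ does not kill any $V^\pi(q)$.}
For an irreducible tensor product $X$ of $\bar Q$-modules, let $\Ann X\subset\mathcal S$ consist of the
elements that kill $X(p)$ for all $p\in\bar Q^n$. Define $\Ann'X$ in the same way with $p\in\aaa^n$.
The ideal $\mathfrak b$ contains a product of ideals $\Ann X$, where
$X=X_1\otimes\dots\otimes X_k\otimes U_1$ runs through the composition factors of
$(B_*^{\otimes k}/\W^{\otimes k})\otimes U_1$. In each of them some $X_i$ is killed by $\mathfrak z$ and
by all but at most one simple ideal. Since $V^\pi(q)$ is irreducible, it suffices to show that no
such $\Ann X$ kills it.

Suppose first that some $s\in\Ann'X$ does not kill $V^\pi(p)$, where $p\in\aaa^n$. Choose
$u\in[\F,\F]^n$ with $u(q)=p$. Substituting $u$ for $z$ in $s$ gives an element of $\Ann X$ that does
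not kill $V^\pi(q)$.

Otherwise $\Ann'X\subset\Ann'V^\pi$. Let $\aaa_X$ be the image of $\aaa$ in its action on the factors of
$X$. The algebra $\mathcal S/\Ann'X$ is a finitely generated prime PI algebra of matrices over
$\C[\aaa_X^n]$, because a generic $p$ generates $\aaa$. The fraction field of its centre is generated by
the traces. By (F5) and (F3), its Gelfand--Kirillov dimension is
$\dim\aaa_X^n/\!/G=(n-1)\dim\aaa_X$. The same formula holds for $V^\pi$, on which $\aaa$ is faithful.
So (F3) forces $\Ann'X=\Ann'V^\pi$.

Restrict this equality to the $i$-th tensor factor. Then $X_i$ and $V=V^{(\pi i)}$ have the same
dimension $e$, which is the PI degree. The images $\aaa_{X_i}$ and $\aaa_V$ have the same dimension
$D$, by the formula above, and the same identities in $n$ variables. If $\aaa_V$ had two simple
ideals, the standard polynomial of degree $2D-2$ would vanish on its adjoint operators, by the
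Amitsur--Levitzki theorem. This is false for the simple algebra $\aaa_{X_i}$.

So $V$ is mixed because its central character is nonzero. As $q\notin Z$, some $z_l$ has nonzero
trace on $V(q)$, while its trace on $X_i$ is always zero. By (F2), a suitable value of
$\tr(z_l)\,c_e$, placed in the $i$-th factor, lies in $\Ann X$ and does not kill $V^\pi(q)$.

\medskip\noindent\emph{Step 3: an operator that is a nonzero scalar at $q$.}
Fix $q\notin Z\cup Z_\xi$. We make three choices.

First, $J$ is nonzero at $q$, so by faithfulness $\mathcal J$ kills no $V^\pi(q)$. By Step 2 and the
density theorem, some $s\in\mathcal J\mathfrak b$ acts as the identity on all the $V^\pi(q)$.

Second, there is $u\in\F^n$ such that in $\bar Q\ltimes\W$
\begin{equation}\label{euler}
u_l(q+w)=w_l-q_l\cdot v(w)\qquad\text{for all }w\in\W^n,
\end{equation}
where $v:\W^n\to\W$ is linear. To see this, regard $w_l$ as an element of $L=\Hom(\W^n,\W)$. Let
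$\mathfrak B\subset\bar Q\ltimes L$ be generated by the $q_l+w_l$. Modulo $\mathfrak B\cap L$, it is the
graph of a $1$-cocycle of the reductive algebra generated by $q$. The module $L/(\mathfrak B\cap L)$ is
semisimple without trivial summands, so the cocycle is a coboundary. Thus
$w_l-q_l\cdot v\in\mathfrak B$ for some $v\in L$, which is (\ref{euler}).

Third, let $s_1\in\mathcal S$ have in each tensor factor a value of $c_e$, where $e$ is the dimension of
the corresponding module in the list $V^{(1)},\dots,V^{(k)},Y_0,\dots,Y_d$. By the density theorem we
can make these values equal to $1$ on all modules of dimension $e$ among the $V^{(i)}(q)$ and $Y_i(q)$.
Each $o\in O$ is a polynomial in traces on the separate factors, symmetric in the first $k$. By (F2)
there is $s_o\in\mathcal S$ that acts as $o\,s_1$ on every $V^\pi$, at every point. Indeed, if $\pi$
preserves dimensions, this is the absorption of traces. If it does not, some factor receives a module
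that is too small, and both elements act as zero.

Put $t=u\otimes\dots\otimes u\otimes1$ and $R=T_{s_1st}$. Then $oR=T_{s_ost}$ on $E$, and hence
\begin{equation}\label{abs}
R(O\mathsf M)\subset\mathsf M_0 .
\end{equation}
The components of $s_1st$ in $V^\pi$ may be computed in the quotient $\bar Q\ltimes\W$ of $B_*$. By
(\ref{euler}) and Euler's formula, $R\Phi=\mu\Phi$ over the point $q$ for all $\Phi\in E'$. Here $\mu$
is the number of permutations that preserve dimensions, so $\mu>0$.

\medskip\noindent\emph{Step 4: $I$ does not vanish at $q$.}
Let $\mathfrak m\subset O$ be the maximal ideal of $q$, and let $q'$ be any zero of $\mathfrak m$.
Equality of traces shows that $Y_i(q')\cong Y_i(q)$. It also shows that $\bigoplus V^{(i)}(q')$ has the
same $k$ composition factors as $\bigoplus V^{(i)}(q)$. So the $V^{(i)}(q')$ are a permutation of the
$V^{(i)}(q)$. The properties of $s$, $u$ and $s_1$ depend only on these modules. Hence $R=\mu$ on $E'$
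over $q'$ as well.

Near $q'$ the map $v\mapsto(q'_l\cdot v)_l$ is injective on $\W$, so $E'$ is locally a direct summand of
$E$. It follows that $R-\mu$ is nilpotent on $E'/\mathfrak mE'$. Averaging over $G$ gives
$(\mathfrak m^NE)^G=\mathfrak m^NE^G$. By the Artin--Rees lemma, $R-\mu$ is therefore nilpotent on
$O\mathsf M/\mathfrak mO\mathsf M$. Nakayama's lemma gives $o\notin\mathfrak m$ with
$o\cdot O\mathsf M\subset R(O\mathsf M)$. By (\ref{abs}), $o\in I$.

\medskip\noindent\emph{Step 5: conclusion.}
By the Artin--Rees lemma, $I^NE^G\cap O\mathsf M\subset I\cdot O\mathsf M\subset\mathsf M_0$ for some $N$.
By (F4) and averaging over $G$, there is an $N'$ such that $\Phi_f\in\mathsf M_0$ whenever the
coefficients of $\Phi_f$ in $P$ vanish to order $N'$ at every point of $Z\cup Z_\xi$.

Let $f\in M^n$ be null. By (F1), $Z$ lies in a finite union of sets $G\cdot\mathfrak p^n$, with
$\mathfrak p$ a proper subalgebra of $\bar Q$. Let $B_{\mathfrak p}$ be the preimage of $\mathfrak p$ in
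$B$. The subalgebra $B_{\mathfrak p}+\delta B[\delta]$ of $B[\delta]$, taken modulo $\delta^{N'}$, gives a
datum of size less than $\kappa$. By induction, (R1) and (R2), we may assume that $f$ vanishes on all these
data. Then $\Phi_f$ vanishes to order $N'$ along $Z$.

Now apply (R3) at one point of each orbit in $Z_\xi$, with an order that also exceeds the degree of
$\Phi_f$ in the remaining coordinates. A substitution does not disturb vanishing on data. So we may assume
that $\Phi_f\in\mathsf M_0$, say $\Phi_f=\Phi_g$ with $g\in M^n$ and $g\equiv0$. Take $f'=f-g$.
\end{proof}

\section*{C. Elementary pairs with loose ideals}

\begin{proposition}\label{loose}
Assume Theorem~\ref{good} for sizes less than $\kappa$. Then every elementary pair of size $\kappa$ with a
loose ideal is good.
\end{proposition}

\begin{proof}
We show that every $f\in M^n$ is congruent to an element of $M^n$ with $\Phi=0$. The idea is to linearize $f$
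and to put the original variables back one at a time.

For each loose ideal $\aaa_a$, let $T_a$ be the semidirect sum of $\aaa_a$ and the $V_j$ that it does not kill.
These $V_j$ are not mixed, so the rest of $Q$ kills them. Hence $B_*$ is a direct sum of ideals,
\[
B_*=\bigoplus_aT_a\oplus B_{\rm rest}.
\]
By (E2), $\Phi_f$ has total degree at least $2$ in the $V_j$ contained in each $T_a$.

Rename $m$ of the variables $z_l$ with $l>n$ as $x_1,\dots,x_m$. The elements of $M$ that are linear in each
$x_i$ form a $T$-space $M(m)\subset\mathbb F_{d+m}$. Restricting the $x_i$ to $B$ gives a datum of size $\kappa$
with module $U\otimes(B^*)^{\otimes m}$. The values of $M(m)$ lie in the submodule
$U_1\otimes(B_*^*)^{\otimes m}$.

This submodule is a direct sum of submodules, one for each way of assigning every $x_i$ to some $T_a$ or to
$B_{\rm rest}$. For $\nu=1,2$, let $C_\nu$ be the sum over the assignments that use each $T_a$ at least $\nu$
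times. Let $M_\nu(m)$ be the $T$-space of elements of $M(m)$ with values in $C_\nu$. We need two facts.

\medskip\noindent(i) \emph{Every element of $M(m)$ takes its value in $C_2$ when $z\in Q^n$.} In that case the two
required $V_j$-components in $T_a$ must come from two of the $x_i$. By (F1), every element of $M(m)^n$ is therefore
null on the datum with module $(U\otimes(B^*)^{\otimes m})/C_2$.

\medskip\noindent(ii) \emph{Every element of $M_1(m)^n$ is congruent to an element of $M_2(m)^n$.} Refine the
decomposition of $B_*$ to a series of ideals whose factors are the $V_j$, the simple ideals of $Q$, and trivial
modules. This gives a composition series from $C_1$ to $C_2$ with factors
$U_1\otimes X_1^*\otimes\dots\otimes X_m^*$. Treat the corresponding quotient data one after another, using (i) and
(R1).

Each pair that we meet is elementary. Its degree in the $V_j$-components of $z$ is $k_j$ minus the number of $i$ with
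$X_i=V_j$, and the $X_i^*$ have joined the list of the $Y$'s. None of these pairs has a loose ideal. An ideal that was
loose acts nontrivially on some $X_i$, by the definition of $C_1$. An ideal that was not loose acts nontrivially on
some $Y_i$ or on some mixed $V_j$, and that $V_j$ either still has positive degree or is one of the $X_i$. So
Proposition~\ref{faithful} applies at each stage, which proves (ii).

\medskip
We may assume that $f\in M^n$ is multihomogeneous, of total degree $m$ in the $z_l$. Let $\Theta_m(x_1,\dots,x_m)$ be
its full linearization, normalized so that $\Theta_m(z_{l_1},\dots,z_{l_m})=f$ for suitable $l_i$. It does not involve
$z$, so $\Theta_m\in M_2(m)$ by (i).

Substituting $z_{l_m}$ for $x_m$ removes at most one use of each $T_a$. The result lies in $M_1(m-1)$, and by (ii) it is
congruent to some $\Theta_{m-1}\in M_2(m-1)$. Repeat this with $x_{m-1},\dots,x_1$. Substitutions preserve congruences, so
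we arrive at $\Theta_0\in M_2(0)$ with $\Theta_0\equiv f$. For $m=0$ we have $C_2=0$, because there is a loose ideal. Hence
$\Phi_{\Theta_0}=0$.
\end{proof}

Lemma~\ref{elem} and Propositions~\ref{faithful} and \ref{loose} complete the induction. For $\kappa=0$ the set $Z$ is
empty, and the induction hypothesis is not used. This proves Theorem~\ref{good}, and with it Theorem~\ref{levi}.

\end{document}
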